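\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\grad}{\operatorname{grad}}
\def\st{\stackrel{\text{def}}{=}}

\title[First-order proofs of Bernstein-Sato identities]{First-order proofs of Bernstein-Sato identities for conformal symmetry breaking operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
We derive the Bernstein-Sato identities of Fischmann, {\O}rsted and Somberg for functions, spinors and differential forms from one application of the product rule. We also give short proofs of their product formulas for conformal symmetry breaking differential operators.
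\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The conformal group of a hyperplane in $\R^n$ acts on functions, spinors and differential forms on both spaces. The operators intertwining these actions are called \emph{conformal symmetry breaking operators}. They include integral operators \cite{KS,FO,K} and differential operators \cite{J,KOSS,FJS,KKP}.

The integral operators are described by the distribution kernels
\begin{equation}\label{eq:kernels}
\begin{aligned}
 K^+_{\lambda,\nu}&\st\abs{x_n}^{\lambda+\nu-n}\abs{x}^{-2\nu},\qquad
 K^-_{\lambda,\nu}\st\sgn(x_n)K^+_{\lambda,\nu},\\
 \slashed{K}^\pm_{\lambda,\nu}&\st K^\pm_{\lambda-\frac12,\nu+\frac12}\,x\cdot,\\
 K^{(p),\pm}_{\lambda,\nu}&\st K^\pm_{\lambda-1,\nu+1}\,(i_x\varepsilon_x-\varepsilon_xi_x)\,i_{e_n}\varepsilon_{e_n}.
\end{aligned}
\end{equation}
Here $\lambda,\nu\in\C$, the dot is Clifford multiplication, and $i_x,\varepsilon_x$ are interior and exterior multiplication on $p$-forms. Building on work of Clerc \cite{C}, Fischmann, {\O}rsted and Somberg found second-order operators $P(\lambda)$, $\slashed{P}(\lambda)$ and $P^p(\lambda)$ which lower $\lambda$ by one in these kernels. The resulting \emph{Bernstein-Sato identities} \cite[Theorems 3.5, 3.12, 3.19]{FOS} are the main result of their paper. They are proved there by tabulating first and second derivatives of each kernel. For forms this takes a table of six formulas, followed by four polynomial identities which make the unwanted terms cancel. We know of no other proof in that case.

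The proof below computes no second derivative of any kernel. One application of the product rule shows that suitable first-order operators act on the kernels by constant matrices. After multiplication by $x_n$, each Bernstein-Sato operator is a quadratic expression in these first-order operators, and the identities can be read off.

Several ingredients have appeared before. The kernels are Poisson kernels of hyperbolic space multiplied by powers of $x_n$. Producing Poisson kernels by inversion is a classical device, used for instance in \cite{W}. Poisson transforms are studied in \cite{G,FOZ} for forms and in \cite[Section 7]{FS} for spinors. The relations of $P(\lambda)$ and $\slashed{P}(\lambda)$ to the hyperbolic Laplace and Dirac operators are noted in \cite[Sections 4.1, 4.2]{FOS}, and Juhl and {\O}rsted \cite{JO} obtain the scalar shift property from the eigenvalue equation, also for curved metrics. Our first-order operators on forms are, up to sign, the operators $\tilde\varepsilon,\tilde\iota$ of Gover, Latini and Waldron \cite[Section 2.4]{GLW}. What we add is a common first-order argument for the three cases, and the expression of $P^p(\lambda)$ through these operators. The latter supplies the hyperbolic interpretation left open in \cite[Section 4.3]{FOS}. None of the results just quoted is used in our proofs.

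Section \ref{sec:prelim} contains the notation and three elementary null solutions. In Section \ref{sec:BS} we prove the Bernstein-Sato identities, see Theorems \ref{thm:scalar}, \ref{thm:spinor} and \ref{thm:form}. Section \ref{sec:appl}, which is not needed for these theorems, treats the applications. There we reprove the product formulas \cite[Theorems 4.2, 4.6, 4.9]{FOS}, following Clerc's Rodrigues formula \cite{C2} for functions and reducing the other two cases to it. Statement numbers in \cite{FOS} refer to the arXiv version.

\section{Preliminaries}\label{sec:prelim}

Let $n\geq2$, let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put $\Delta\st\sum_k\partial_k^2$. A prime marks the corresponding object in the first $n-1$ variables. For $x\neq0$ we write
\begin{equation*}
 u\st x/\abs{x},\qquad \sigma v\st v-2\langle v,u\rangle u,
\end{equation*}
so that $\sigma$ is the reflection in the hyperplane $x^\perp$.

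\subsection{The reflection and spinors}

Spinors take values in any complex Clifford module, with the convention $v\cdot w+w\cdot v=-2\langle v,w\rangle$. The Dirac operator is $\slashed{D}\st\sum_ke_k\cdot\partial_k$.

\begin{lem}\label{lem:nullspinor}
For a vector $v$ and a constant spinor $\varphi$ we have, on $\R^n\setminus\{0\}$,
\begin{equation*}
 (\sigma v)\cdot u\cdot\varphi=-u\cdot v\cdot\varphi,\qquad
 \slashed{D}(\abs{x}^{1-n}u\cdot\varphi)=0.
\end{equation*}
\end{lem}

\begin{proof}
The first formula is the Clifford relation. For the second,
\[
 \slashed{D}(\abs{x}^{-n}x\cdot\varphi)
 =-n\abs{x}^{-n-2}x\cdot x\cdot\varphi-n\abs{x}^{-n}\varphi=0.\qedhere
\]
\end{proof}

\subsection{The reflection and differential forms}

We identify $e_k$ with $dx_k$, abbreviate $\varepsilon_n\st\varepsilon_{e_n}$ and $i_n\st i_{e_n}$, and set $d\st\sum_k\varepsilon_{e_k}\partial_k$ and $\delta\st-\sum_ki_{e_k}\partial_k$. Then $d\delta+\delta d=-\Delta$, $i_n\varepsilon_n+\varepsilon_ni_n=1$, and
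\begin{equation}\label{eq:comm}
\begin{aligned}
 {}[d,x_n]&=\varepsilon_n,&\qquad i_nd&=\partial_n-di_n,\\
 [\delta,x_n]&=-i_n,& \delta\varepsilon_n&=-\partial_n-\varepsilon_n\delta.
\end{aligned}
\end{equation}
Extend $\sigma$ to an automorphism of the exterior algebra. It is $+1$ on forms killed by $i_u$ and $-1$ on multiples of $u$. Hence $\sigma=i_u\varepsilon_u-\varepsilon_ui_u$.

\begin{lem}\label{lem:nullform}
For a vector $v$ and a constant $q$-form $\omega$ we have $\varepsilon_{\sigma v}\sigma=\sigma\varepsilon_v$, $i_{\sigma v}\sigma=\sigma i_v$ and, on $\R^n\setminus\{0\}$,
\begin{equation*}
 d(\abs{x}^{-2q}\sigma\omega)=0,\qquad \delta(\abs{x}^{-2(n-q)}\sigma\omega)=0.
\end{equation*}
\end{lem}

\begin{proof}
The algebraic relations hold for every orthogonal map. Since $d(x_k/\abs{x}^2)=\abs{x}^{-2}\sigma e_k$, the form $\abs{x}^{-2q}\sigma\omega$ is the pull-back of $\omega$ by the inversion $x\mapsto x/\abs{x}^2$. So it is closed. Apply this to the $(n-q)$-form $\star\omega$, and use $\delta=\pm\star d\,\star$ and $\star\sigma=-\sigma\star$, to get the last formula.
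\end{proof}

\subsection{The distribution kernels}\label{sec:dist}

In the above notation,
\begin{equation*}
 \slashed{K}^\pm_{\lambda,\nu}=K^\pm_{\lambda,\nu}\,u\cdot,\qquad
 K^{(p),\pm}_{\lambda,\nu}=K^\pm_{\lambda,\nu}\,\sigma\,i_n\varepsilon_n .
\end{equation*}
Differential operators act on a kernel column by column. For all three kernels, division by $x_n$ replaces $(\lambda,\pm)$ by $(\lambda-1,\mp)$.

The theorems of Section \ref{sec:BS} are identities of meromorphic families of tempered distributions, with $(\lambda,\nu)\in\C^2$. \emph{It suffices to check them pointwise on $\{x_n\neq0\}$.} Indeed, suppose that $\Re\lambda>n+2+\abs{\Re\nu}$. The kernels are then $C^2$ away from the origin and homogeneous of a degree with real part greater than $2$. Thus they are $C^2$ on $\R^n$ and of polynomial growth, and the pointwise identities hold as distributions in this region. Solving \eqref{eq:BS1} below for $K^\mp_{\lambda-1,\nu}$ and iterating continues the scalar kernels meromorphically to $\C^2$. By \eqref{eq:kernels} the same follows for the other kernels, and all identities persist by analytic continuation.

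\section{Bernstein-Sato identities}\label{sec:BS}

Throughout this section we work on $\{x_n\neq0\}$ and write $K\st K^\pm_{\lambda,\nu}$ and $c\st2\lambda-n-2$.

\subsection{First-order identities}

On $q$-forms and on spinors, respectively, define
\begin{gather*}
 d_\lambda\st x_nd-(\lambda-n+q)\varepsilon_n,\qquad
 \delta_\lambda\st x_n\delta+(\lambda-q)i_n,\\
 A_\lambda\st x_n\slashed{D}-(\lambda-\tfrac{n+1}2)e_n\cdot.
\end{gather*}

\begin{lem}\label{lem:first}
For a constant $q$-form $\omega$ and a constant spinor $\varphi$,
\begin{align}
 d_\lambda(K\sigma\omega)&=(\nu-q)\,K\sigma\,\varepsilon_n\omega,\label{eq:d}\\
 \delta_\lambda(K\sigma\omega)&=-(\nu-n+q)\,K\sigma\,i_n\omega,\label{eq:delta}\\
 A_\lambda(Ku\cdot\varphi)&=-(\nu-\tfrac{n-1}2)\,Ku\cdot e_n\cdot\varphi.\label{eq:A}
\end{align}
\end{lem}

\begin{proof}
For $m\in\R$ put $f\st\abs{x}^{2m}K$. Since $\sigma e_n=e_n-2x_nx/\abs{x}^2$,
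\begin{align*}
 x_n\grad f&=f\big[(\lambda+\nu-n)e_n-2(\nu-m)x_nx/\abs{x}^2\big]\\
 &=f\big[(\lambda-n+m)e_n+(\nu-m)\sigma e_n\big].
\end{align*}
Let $\mathcal{D}=\sum_k\gamma(e_k)\partial_k$ with $\gamma$ linear, and suppose that $\mathcal{D}(\abs{x}^{-2m}S)=0$. The product rule for $KS=f\,\abs{x}^{-2m}S$ gives
\begin{equation*}
 \big[x_n\mathcal{D}-(\lambda-n+m)\gamma(e_n)\big](KS)=(\nu-m)\,K\,\gamma(\sigma e_n)S.
\end{equation*}
By Lemmas \ref{lem:nullspinor} and \ref{lem:nullform} we may take for $(\mathcal{D},m,S)$ each of
\begin{equation*}
 (d,\,q,\,\sigma\omega),\qquad(\delta,\,n-q,\,\sigma\omega),\qquad(\slashed{D},\,\tfrac{n-1}2,\,u\cdot\varphi).
\end{equation*}
The algebraic relations in the same lemmas move $\gamma(\sigma e_n)$ past $\sigma$ or $u$, which gives the three formulas.
\end{proof}

\subsection{The scalar case}

The Bernstein-Sato operator on functions is
\begin{equation*}
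 P(\lambda)\st x_n\Delta-c\,\partial_n.
\end{equation*}

\begin{theorem}\label{thm:scalar}
We have
\begin{align}
 P(\lambda)K^\pm_{\lambda,\nu}&=(\lambda+\nu-n)(\nu-\lambda+1)K^\mp_{\lambda-1,\nu},\label{eq:BS1}\\
 P(\tfrac{\lambda+\nu+1}2)K^\pm_{\lambda,\nu}&=2\nu(\nu-\lambda+1)K^\mp_{\lambda,\nu+1}.\label{eq:BS2}
\end{align}
\end{theorem}

\begin{proof}
On functions, \eqref{eq:comm} gives $x_nP(\lambda)=-\delta_\lambda d_\lambda-(\lambda-n)(\lambda-1)$. By Lemma \ref{lem:first}, $\delta_\lambda d_\lambda K=-\nu(\nu-n+1)K$. Now \eqref{eq:BS1} follows from
\begin{equation*}
 \nu(\nu-n+1)-(\lambda-n)(\lambda-1)=(\lambda+\nu-n)(\nu-\lambda+1).
\end{equation*}
For \eqref{eq:BS2}, combine \eqref{eq:BS1} with $P(\frac{\lambda+\nu+1}2)=P(\lambda)-(\nu-\lambda+1)\partial_n$ and $\partial_nK=(\lambda+\nu-n)K^\mp_{\lambda-1,\nu}-2\nu K^\mp_{\lambda,\nu+1}$.
\end{proof}

\subsection{The spinor case}

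The Bernstein-Sato operator on spinors is
\begin{equation*}
 \slashed{P}(\lambda)\st P(\lambda)-e_n\cdot\slashed{D}'
 =x_n\Delta-(2\lambda-n-1)\partial_n-e_n\cdot\slashed{D}.
\end{equation*}

\begin{theorem}\label{thm:spinor}
We have
\begin{equation*}
 \slashed{P}(\lambda)\slashed{K}^\pm_{\lambda,\nu}=(\lambda+\nu-n)(\nu-\lambda+1)\slashed{K}^\mp_{\lambda-1,\nu}.
\end{equation*}
\end{theorem}

\begin{proof}
Put $\ell\st\lambda-\frac{n+1}2$. From $\slashed{D}^2=-\Delta$, $[\slashed{D},x_n]=e_n$ and $\slashed{D}e_n+e_n\slashed{D}=-2\partial_n$ we get
\begin{equation*}
 A_\lambda^2=-x_n^2\Delta+x_ne_n\cdot\slashed{D}+2\ell x_n\partial_n-\ell^2=-x_n\slashed{P}(\lambda)-\ell^2.
\end{equation*}
Applying \eqref{eq:A} twice, we see that $A_\lambda^2$ multiplies the kernel by $-(\nu-\frac{n-1}2)^2$. Hence $x_n\slashed{P}(\lambda)$ multiplies it by $(\nu-\frac{n-1}2)^2-\ell^2=(\lambda+\nu-n)(\nu-\lambda+1)$.
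\end{proof}

\subsection{The form case}

Let $0\leq p\leq n$ and
\begin{equation*}
 \alpha\st\lambda-n+p,\qquad\beta\st\lambda-p,\qquad\text{so that }c=\alpha+\beta-2.
\end{equation*}
The Bernstein-Sato operator on $p$-forms is\footnote{This is the expanded formula of \cite[Remark 3.16]{FOS}, for which Theorem 3.19 is proved there. In the display preceding that remark, the sign of the $d\delta$-term is misprinted.}
\begin{equation}\label{eq:Pp}
 P^p(\lambda)\st-(\alpha-1)\beta\,(x_n\delta d+c\,\partial_n)-\alpha(\beta-1)\,x_nd\delta-c\,(\alpha\,\varepsilon_n\delta+\beta\,di_n).
\end{equation}

\begin{lem}\label{lem:factor}
On $p$-forms,
\begin{equation*}
 -x_nP^p(\lambda)=(\alpha-1)\beta\,\big[\delta_\lambda d_\lambda+\alpha(\beta-1)\big]+\alpha(\beta-1)\,d_\lambda\delta_\lambda.
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:comm},
\begin{align*}
 \delta_\lambda d_\lambda&=(x_n\delta+(\beta-1)i_n)(x_nd-\alpha\varepsilon_n)\\
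 &=x_n^2\delta d+x_n\big[c\,\partial_n+\alpha\,\varepsilon_n\delta-(\beta-2)\,di_n\big]-\alpha(\beta-1)\,i_n\varepsilon_n,\\
 d_\lambda\delta_\lambda&=(x_nd-(\alpha-1)\varepsilon_n)(x_n\delta+\beta i_n)\\
 &=x_n^2d\delta+x_n\big[\beta\,di_n-(\alpha-2)\,\varepsilon_n\delta\big]-(\alpha-1)\beta\,\varepsilon_ni_n.
\end{align*}
Insert these on the right-hand side. The terms of order zero cancel because $i_n\varepsilon_n+\varepsilon_ni_n=1$. The others agree with \eqref{eq:Pp} because
\[
 (\alpha-1)\beta-(\alpha-2)(\beta-1)=\alpha(\beta-1)-(\alpha-1)(\beta-2)=c.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:form}
We have
\begin{equation*}
 P^p(\lambda)K^{(p),\pm}_{\lambda,\nu}
 =(\lambda+\nu-n)(\nu-\lambda+1)(\lambda-n+p-1)(\lambda-p)\,K^{(p),\mp}_{\lambda-1,\nu}.
\end{equation*}
\end{theorem}

\begin{proof}
Each column of the kernel is $F=K\sigma\omega$, where $\omega$ is a constant $p$-form with $i_n\omega=0$, and hence $i_n\varepsilon_n\omega=\omega$. By \eqref{eq:d} and \eqref{eq:delta},
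\begin{equation*}
 \delta_\lambda F=0,\qquad\delta_\lambda d_\lambda F=-(\nu-p)(\nu-n+p+1)F.
\end{equation*}
Lemma \ref{lem:factor} then gives
\begin{align*}
 x_nP^p(\lambda)F&=(\alpha-1)\beta\,\big[(\nu-p)(\nu-n+p+1)-\alpha(\beta-1)\big]F\\
 &=(\alpha-1)\beta\,(\lambda+\nu-n)(\nu-\lambda+1)F.\qedhere
\end{align*}
\end{proof}

\begin{remark}
If instead $\varepsilon_n\omega=0$, then $d_\lambda F=0$ and $d_\lambda\delta_\lambda F=-(\nu-n+p)(\nu-p+1)F$. So the complementary kernel $K^\pm_{\lambda,\nu}\sigma\varepsilon_ni_n$ satisfies the same identity, with $(\alpha-1)\beta$ replaced by $\alpha(\beta-1)$.
\end{remark}

\section{Applications}\label{sec:appl}

\subsection{Hyperbolic origin of the operator on forms}

On $\{x_n>0\}$ the metric $x_n^{-2}\sum_kdx_k^2$ has the codifferential $\delta_{hyp}=x_n^{n-2q+2}\circ\delta\circ x_n^{2q-n}$ on $q$-forms. With $w\st\lambda-n+q$ we have
\begin{equation*}
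 d_\lambda=x_n^{w+1}\circ d\circ x_n^{-w},\qquad
 \delta_\lambda=x_n^{w-1}\circ\delta_{hyp}\circ x_n^{-w}.
\end{equation*}
Thus Lemma \ref{lem:factor} says that
\begin{equation*}
 -x_n^{1-\alpha}\circ P^p(\lambda)\circ x_n^{\alpha}
 =(\alpha-1)\beta\,\big[\delta_{hyp}d+\alpha(\beta-1)\big]+\alpha(\beta-1)\,d\delta_{hyp}.
\end{equation*}
On coclosed forms this is a multiple of the shifted hyperbolic Laplacian. In general the two halves of the Laplacian carry different weights.

\subsection{Differential operators for functions}

Let $\iota:\R^{n-1}\to\R^n$ be the inclusion $x'\mapsto(x',0)$, and let $(a)_m\st a(a+1)\cdots(a+m-1)$. From now on $M=2N+\kappa$ with $N\in\N_0$ and $\kappa\in\{0,1\}$. Juhl's families, normalized as in \cite{FOS}, are
\begin{equation}\label{eq:Juhl}
 D_M(\lambda)\st\sum_{j+m=N}\frac{4^mN!}{j!\,(2m+\kappa)!}
 \big(\lambda-\tfrac n2+N+\kappa+\tfrac12\big)_m\,(\Delta')^j\iota^*\partial_n^{2m+\kappa}.
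\end{equation}
We set $D_M\st0$ for $M<0$, and
\begin{equation*}
 D^{BS}_M(\lambda)\st\iota^*P(\lambda-M+1)\circ\cdots\circ P(\lambda).
\end{equation*}
The families $\slashed{D}^{BS}_M(\lambda)$ and $D^{BS,(p\to p)}_M(\lambda)$ are defined in the same way from $\slashed{P}$ and $P^p$.

An operator $T$ which consists of a constant coefficient operator followed by $\iota^*$ will be identified with its symbol, obtained by replacing $\partial_k$ by $\xi_k$. Put $Q\st\abs{\xi}^2$, $Q'\st\abs{\xi'}^2$, $\partial\st\partial/\partial\xi_n$ and $\mu\st\frac n2-\lambda$. Since $\iota^*\partial_n^k\circ x_n=k\,\iota^*\partial_n^{k-1}$, the symbol of $T\circ x_n$ is $\partial T$. Therefore, for real $\xi\neq0$,
\begin{equation}\label{eq:step}
 T\circ P(\lambda)=Q\,\partial T-c\,\xi_nT=Q^{-\mu}\,\partial(Q^{\mu+1}T).
\end{equation}
Iteration telescopes to Clerc's Rodrigues formula $D^{BS}_M(\lambda)=Q^{-\mu}\partial^MQ^{\mu+M}$. The substitution $\xi_n\mapsto\xi_n+zQ$ multiplies $Q$ by $h\st(1+z\xi_n)^2+z^2Q'$. Hence
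\begin{equation}\label{eq:gen}
 D^{BS}_M(\lambda)=\partial_z^M\big|_{z=0}\,h^{\mu+M}.
\end{equation}

\begin{theorem}\label{thm:Dscalar}
We have $D^{BS}_M(\lambda)=C_M(\lambda)D_M(n-\lambda)$, where
\begin{equation*}
 C_M(\lambda)\st(-2)^{N+\kappa}\big(\lambda-\tfrac n2-M\big)_{N+\kappa}(2N+2\kappa-1)!!.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\rho\st\mu+M$ and $j+m=N$. By \eqref{eq:gen} and the binomial series, the coefficient of $(Q')^j\xi_n^{2m+\kappa}$ is
\begin{equation*}
 M!\binom{\rho}{j}\binom{2\rho-2j}{2m+\kappa}
 =\frac{2^{2m+\kappa}M!}{j!\,(2m+\kappa)!}\,(-1)^{N+\kappa}(-\rho)_{N+\kappa}\,(\rho-N+\tfrac12)_m.
\end{equation*}
Here we have separated the alternate factors of the second binomial coefficient. Now compare with \eqref{eq:Juhl}, using $M!=2^NN!\,(2N+2\kappa-1)!!$.
\end{proof}

\subsection{Differential operators for spinors}

With $\iota^*$ denoting restriction, the families of \cite{KOSS,FOS} are
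\begin{align*}
 \slashed{D}_{2N}(\lambda)&\st D_{2N}(\lambda+\tfrac12)+2N\,D_{2N-1}(\lambda+\tfrac12)\slashed{D}'e_n\cdot,\\
 \slashed{D}_{2N+1}(\lambda)&\st(2\lambda-n+2N+2)D_{2N+1}(\lambda+\tfrac12)e_n\cdot{}+D_{2N}(\lambda+\tfrac12)\slashed{D}'.
\end{align*}

\begin{theorem}
We have $\slashed{D}^{BS}_M(\lambda)=\slashed{C}\,(-e_n\cdot)^\kappa\slashed{D}_M(n-\lambda)$, where
\begin{equation*}
 \slashed{C}\st(-2)^N\big(\lambda-\tfrac n2-M+\tfrac12\big)_N(2N+2\kappa-1)!!.
\end{equation*}
\end{theorem}

\begin{proof}
Let $b$ be the symbol of $-e_n\cdot\slashed{D}'=\slashed{D}'e_n\cdot$. Then $b^2=-Q'$, so $Q=(\xi_n+b)(\xi_n-b)$. All symbols below lie in the commutative algebra generated by $b$ and scalar functions. With $V_\mu\st(\xi_n-b)Q^{\mu-1/2}$, the analogue of \eqref{eq:step} is
\begin{equation*}
 T\circ\slashed{P}(\lambda)=Q\,\partial T+(b-c\,\xi_n)T=V_\mu^{-1}\,\partial(V_{\mu+1}T).
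\end{equation*}
Put $\rho\st\mu+M+\frac12$. Telescoping and substituting $\xi_n\mapsto\xi_n+zQ$ as before, we get
\begin{equation*}
 \slashed{D}^{BS}_M(\lambda)=V_\mu^{-1}\partial^MV_{\mu+M}=\partial_z^M\big|_{z=0}\,(1+z\xi_n+zb)\,h^{\rho-1}.
\end{equation*}
The claim is polynomial in $\lambda$, so we may assume $\rho\neq0$. Then $(1+z\xi_n)h^{\rho-1}=h^\rho-\frac{z}{2\rho}\partial_zh^\rho$, and \eqref{eq:gen} gives
\begin{equation*}
 \slashed{D}^{BS}_M(\lambda)=\big(1-\tfrac{M}{2\rho}\big)D^{BS}_M(\lambda-\tfrac12)+M\,D^{BS}_{M-1}(\lambda-\tfrac12)\,b.
\end{equation*}
Apply Theorem \ref{thm:Dscalar} to both terms. The resulting coefficients of $D_M(n-\lambda+\frac12)$ and $D_{M-1}(n-\lambda+\frac12)b$ are $\slashed{C}$ and $2N\slashed{C}$ if $\kappa=0$. They are $(n-2\lambda+2N+2)\slashed{C}$ and $\slashed{C}$ if $\kappa=1$. This is the assertion.
\end{proof}

\subsection{Differential operators for forms}

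Now $\iota^*$ is the pull-back of forms. The families of \cite{FJS,KKP}, normalized as in \cite{FOS}, are
\begin{align*}
 D^{(p\to p)}_M(\lambda)\st{}&(p-\lambda-M)D_M(\lambda)+\theta_M\,D_{M-1}(\lambda+1)\,d'i_n\\
 &-2N\,D_{M-2}(\lambda+1)\,d'\delta',
\end{align*}
where $\theta_{2N}\st2N(2\lambda-n+2N+1)$ and $\theta_{2N+1}\st1$. Let $\pi$ be the symbol of $\iota^*$, so that $\pi\varepsilon_n=0$. For a scalar polynomial $G(\xi)$ and $s\in\C$ put
\begin{equation*}
 L_s(G)\st\pi\,(sG+\varepsilon_\xi\,i_{\grad G}).
\end{equation*}
Termwise differentiation of \eqref{eq:Juhl} gives
\begin{equation*}
 \partial D_M(\lambda)=\theta_MD_{M-1}(\lambda+1),\qquad\partial_{Q'}D_M(\lambda)=N\,D_{M-2}(\lambda+1).
\end{equation*}
For a polynomial $G$ in $Q'$ and $\xi_n$ we have $\grad G=(\partial G)e_n+2(\partial_{Q'}G)\xi'$. Since $d$ and $\delta$ have the symbols $\varepsilon_\xi$ and $-i_\xi$, it follows that
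\begin{equation}\label{eq:grad}
 D^{(p\to p)}_M(n-\lambda)=L_{\alpha-M}\big(D_M(n-\lambda)\big).
\end{equation}

\begin{lem}\label{lem:lift}
Let $G$ be homogeneous of degree $k$, and let $s=\alpha-1-k$. Then
\begin{equation*}
 L_s(G)\circ P^p(\lambda)=(\alpha-1)\beta\,L_s\big(G\circ P(\lambda)\big).
\end{equation*}
\end{lem}

\begin{proof}
Write $L\st L_s(G)$. From $\pi\varepsilon_n=0$ we get $\partial L=L_s(\partial G)$ and $L\varepsilon_n=(\partial G)\,\pi\varepsilon_\xi$. Euler's identity gives
\begin{equation*}
 L\varepsilon_\xi=(\alpha-1)G\,\pi\varepsilon_\xi,\qquad(\partial L)\varepsilon_\xi=(\alpha-2)(\partial G)\,\pi\varepsilon_\xi.
\end{equation*}
By \eqref{eq:Pp},
\begin{equation*}
 P^p(\lambda)=(\alpha-1)\beta\,P(\lambda)+(\alpha-\beta)x_nd\delta-c\,(\alpha\,\varepsilon_n\delta+\beta\,di_n).
\end{equation*}
Since $(\beta-\alpha)(\alpha-2)+c\alpha=2(\alpha-1)\beta$, we obtain
\begin{equation*}
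 L\circ P^p(\lambda)=(\alpha-1)\beta\,\big[Q\,\partial L-c\,\xi_nL+\pi\varepsilon_\xi\big(2(\partial G)\,i_\xi-c\,G\,i_n\big)\big].
\end{equation*}
By the product rule for the gradient, the bracket equals $L_s(Q\,\partial G-c\,\xi_nG)$. Now use \eqref{eq:step}.
\end{proof}

\begin{theorem}
For $M\geq1$ we have
\begin{equation*}
 D^{BS,(p\to p)}_M(\lambda)=C_M(\lambda)\,(\alpha-M+1)_{M-1}(\beta-M+1)_M\,D^{(p\to p)}_M(n-\lambda).
\end{equation*}
\end{theorem}

\begin{proof}
We claim that
\begin{equation*}
 (\alpha-M)D^{BS,(p\to p)}_M(\lambda)=(\alpha-M)_M(\beta-M+1)_M\,L_{\alpha-M}\big(D^{BS}_M(\lambda)\big).
\end{equation*}
For $M=0$ both sides equal $\alpha\pi$. The step from $(M-1,\lambda-1)$ to $(M,\lambda)$ is Lemma \ref{lem:lift} with $G=D^{BS}_{M-1}(\lambda-1)$. Both sides are polynomial in $\lambda$, so for $M\geq1$ the factor $\alpha-M$ may be cancelled. Theorem \ref{thm:Dscalar} and \eqref{eq:grad} finish the proof.
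\end{proof}

\end{document}
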